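\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\hd}{{\rm hd}}
\newcommand{\NR}{{\rm NR}}
\newcommand{\Bd}{{\rm B}}
\newcommand{\Sel}{{\rm S}}
\newcommand{\Then}{{\underline{Then}}}
\newcommand{\Proof}{\par\medskip\noindent Proof:\ }
\newcommand{\ProofOf}[1]{\par\medskip\noindent Proof of #1:\ }
\newcommand{\Step}[1]{\par\medskip\noindent\underline{#1}:\ }
\newcommand{\qedref}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Refinements of colorings for singular $\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be singular, of cofinality $\kappa$. Garti and Shelah proved
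that if $\mu$ is a strong limit, then some
$c:[\mu^+]^{m+1}\rightarrow\mu$ is refined by no
$d:[\mu^+]^m\rightarrow\mu$. We prove this from $\theta_m<\mu$, where
$\theta_1=\kappa$, $\theta_2=\kappa^+$ and
$\theta_{k+2}=\min\{2^{\theta_{k+1}},(2^{\theta_k})^+\}$.
The assumption is sharp for every $m\geq3$: it is consistent that
$\theta_{m-1}<\mu$, $\theta_m=\mu^+$, and every coloring has a refinement
on $m$-element sets. Thus ZFC proves the conclusion for all singular
$\mu$ exactly when $m\leq2$. We treat the pairs $(\mu^{+n},\mu)$ as well.
\end{abstract}

\maketitle

\section{Introduction}

A coloring of finite sets can sometimes be computed from a coloring of
smaller sets, which is then called a refinement. The notion comes from
Shelah's work on identities, the finite patterns behind the compactness
problem for two cardinal models (see \cite{Sh:8} and \cite{Sh:604}).

When $\mu=\mu^{<\mu}$, every coloring of the finite subsets of $\mu^+$
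with $\mu$ colors is refined by a coloring of pairs \cite[\S1]{Sh:824}.
For a singular $\mu$ of cofinality $\kappa$, consider the opposite
statement:
\begin{enumerate}
\item[$\NR_m$:] some $c:[\mu^+]^{m+1}\rightarrow\mu$ is refined by no
$d:[\mu^+]^m\rightarrow\mu$.
\end{enumerate}
Garti and Shelah \cite{GS} proved $\NR_m$ for every $m\geq2$ when $\mu$
is a strong limit. They remarked that $\beth_{m-2}(\kappa^+)<\mu$ is
enough for their argument. (As written, it also lists the functions from
$[\beth_{m-2}(\kappa^+)]^m$ into $\kappa$ in a sequence of length $\mu^+$.)
We know of no later improvement.

The natural question is whether $\NR_m$ holds for every singular $\mu$,
and if not, how much cardinal arithmetic it needs. Put
\[
\theta_1=\kappa,\qquad \theta_2=\kappa^+,\qquad
\theta_{k+2}=\min\{2^{\theta_{k+1}},(2^{\theta_k})^+\}.
\]
We prove in ZFC that $\theta_m<\mu$ implies $\NR_m$. So $\NR_2$ always
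holds, $\NR_3$ follows from $2^\kappa<\mu$, and $\NR_4$ follows from
$2^{\kappa^+}<\mu$. In general $\theta_m$ involves
$\lfloor(m-1)/2\rfloor$ nested exponentiations, against $m-2$ in
\cite{GS}.

The assumption cannot be removed. Given GCH, any singular $\mu$ and any
$m\geq3$, we force $\theta_{m-1}<\mu$ and $\theta_m=\mu^+$ together with
the failure of $\NR_m$, without changing cofinalities. The same models
show that the number of exponentiations is optimal. In another model with
the same cardinal arithmetic $\NR_m$ holds. As an example of the failure,
it is consistent that every coloring of the finite subsets of
$\aleph_{\omega+1}$ with $\aleph_\omega$ colors is refined by a coloring
of triples.

The pairs $(\mu^{+n},\mu)$ were left aside at the end of \cite{GS}. In our
models, the least dimension in which all their colorings can be refined is
exactly $m+n-1$. On the other hand, starting from a supercompact cardinal
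we get dimension $m$ for $(\lambda,\mu)$, with $\lambda$ as large as we
wish. We do not claim that \emph{every} continuum function with
$\theta_m>\mu$ is compatible with the failure of $\NR_m$; see the end of
the paper.

The paper is arranged as follows. Section 2 fixes the terminology, and
Section 3 contains the ZFC theorem. In Section 4 we force a principle
about colorings of pairs, and in Section 5 we use it to build
refinements. Section 6 deals with large $\lambda$.

Here is the idea. As in \cite{GS}, the coloring with no refinement comes
from a scale and from a function into $\kappa$ which cannot be bounded by
functions of fewer variables. We build such functions through the
cofinality of an ultrapower, and gain two variables for each
exponentiation. Conversely, forcing can make every function into $\kappa$
bounded in this sense. If $\mu$ was a strong limit before the forcing,
the bound tells us which of $\mu$ many small functions from the ground
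model computes a given color.

\section{Definitions}

The first two clauses below are from \cite{GS}. The third is a stronger
property, which our positive results will provide.

\begin{definition}
\label{def:ref}
Let $d:[\lambda]^m\rightarrow\mu$ and $m<n<\omega$.
\begin{enumerate}
\item[(a)] $d$ \emph{refines} $c:[\lambda]^n\rightarrow\mu$ if
$c(u)=c(u')$ whenever some bijection $\pi:u\rightarrow u'$ satisfies
$d(w)=d(\pi''w)$ for all $w\in[u]^m$.
\item[(b)] $d$ is an \emph{order-refinement} of $c$ if this holds for
increasing $\pi$.
\item[(c)] $d$ \emph{determines} $c:[\lambda]^{<\omega}\rightarrow\mu$ if
for all finite $u,u'$ of size at least $m$,
\[
d''[u]^m=d''[u']^m\ \Rightarrow\ c(u)=c(u').
\]
\end{enumerate}
\end{definition}

If $d$ determines $c$, then it refines $c\rest[\lambda]^n$ for every
$n>m$. Any set of size at most $\mu$ may serve as the set of colors.

\begin{definition}
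\label{def:theta}
For an infinite regular $\kappa$ let $\theta_1(\kappa)=\kappa$,
$\theta_2(\kappa)=\kappa^+$ and
\[
\theta_{k+2}(\kappa)=
\min\{2^{\theta_{k+1}(\kappa)},(2^{\theta_k(\kappa)})^+\}.
\]
\end{definition}

For a limit cardinal $\mu$ we have $\theta_{k+2}(\kappa)<\mu$ iff
$2^{\theta_k(\kappa)}<\mu$. Also
$\theta_m(\kappa)\leq\beth_{m-2}(\kappa^+)$ for $m\geq2$. If GCH holds from
$\kappa$ on, then $\theta_k(\kappa)=\kappa^{+(k-1)}$.

\begin{definition}
\label{def:unb}
Let $X=X_0\times\cdots\times X_{n-1}$. A \emph{face function} is a function
on $X$ which does not depend on one of the $n$ coordinates. We call
$h:X\rightarrow\kappa$ \emph{unbounded} if for any finitely many face
functions $f_0,\ldots,f_j:X\rightarrow\kappa$ there is $x\in X$ with
$h(x)>\max_{\ell\leq j}f_\ell(x)$.
\end{definition}

We quote two theorems. The first is Shelah's
\cite[Ch.~II, 1.5]{Sh:g}, and the second is due to Engelking and
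Kar\l owicz \cite{EK}.
\begin{enumerate}
\item[(Sc)] If $\kappa=\cf(\mu)<\mu$, then there are an increasing sequence
$\langle\lambda_i:i<\kappa\rangle$ of regular cardinals above $\kappa$,
with limit $\mu$, and a sequence $\langle g_\alpha:\alpha<\mu^+\rangle$
which is increasing and cofinal in $(\prod_{i<\kappa}\lambda_i,<^*)$.
Here $<^*$ is domination outside a bounded subset of $\kappa$.
\item[(EK)] If $\rho=\rho^{<\rho}$ and $|I|\leq2^\rho$, then there are
$G_\zeta:I\rightarrow\rho$ for $\zeta<\rho$, such that every partial
function from $I$ to $\rho$ of size $<\rho$ is extended by $G_\zeta$ for
unboundedly many $\zeta$.
\end{enumerate}
A forcing notion is $\rho$-closed if decreasing sequences of length
$<\rho$ have lower bounds.

\section{The main theorem}

The principal case of the next theorem is $n=1$. There $\lambda=\mu^+$,
and the only assumption is $\theta_m(\kappa)<\mu$.

\begin{theorem}
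\label{main}
Assume:
\begin{enumerate}
\item[(a)] $\mu$ is singular and $\kappa=\cf(\mu)$.
\item[(b)] $m,n\in[1,\omega)$, $\theta=\theta_m(\kappa)<\mu$ and
$\lambda=\theta_n(\mu^+)$.
\item[(c)] Either $n=1$ or $\cf([\mu]^{\leq\theta},\subseteq)\leq\mu^+$.
\end{enumerate}
\Then\ there is $c:[\lambda]^{m+n}\rightarrow\mu$ with no
order-refinement $d:[\lambda]^{m+n-1}\rightarrow\mu$.

Moreover, for every $d:[\lambda]^{m+n-1}\rightarrow\mu$ and every
$\nu<\mu$, there is a finite $t\subseteq\mu$ such that $c$ takes more than
$\nu$ values on $\{u:d''[u]^{m+n-1}=t\}$.
\end{theorem}

We begin with the supply of unbounded functions. The case of two variables
is taken from \cite{GS}.

\begin{lemma}
\label{unb}
For every infinite regular $\kappa$ and $n\geq1$, there are a product $X$
of $n$ sets with $|X|\leq\theta_n(\kappa)$ and an unbounded
$h:X\rightarrow\kappa$.
\end{lemma}

\Proof
For $n=1$ the face functions are constant, so the identity on $\kappa$
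works. For $n=2$ fix injections $e_\beta:\beta\rightarrow\kappa$ for
$\beta<\kappa^+$. On $\kappa^+\times\kappa^+$ let
$h(\alpha,\beta)=e_\beta(\alpha)$ if $\alpha<\beta$, and $0$ otherwise.
Taking maxima, it suffices to consider two face functions $f_0(\alpha)$ and
$f_1(\beta)$. For some $\beta$, the function $f_0$ is constant on a subset
of $\beta$ of size $\kappa$. On this subset $e_\beta$ is cofinal in
$\kappa$, so it exceeds both that constant and $f_1(\beta)$ somewhere.
These two cases are now available for all regular cardinals.

Suppose that $h:X\rightarrow\kappa$ is unbounded, has $n$ variables, and
$|X|\leq\theta_n(\kappa)$. By the definition of $\theta_{n+2}$, it is
enough to find unbounded functions in $n+1$ variables on a set of size
$\leq2^{\theta_n(\kappa)}$, and in $n+2$ variables on a set of size
$\leq(2^{\theta_n(\kappa)})^+$.

The sets $\{x:f(x)<h(x)\}$, for face functions $f:X\rightarrow\kappa$, have
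the finite intersection property. Let $U$ be an ultrafilter on $X$
containing them. The linear order ${}^X\kappa/U$ has no last element, so
its cofinality $\tau$ is an infinite regular cardinal, and
$\tau\leq2^{\theta_n(\kappa)}$. Choose a $<_U$-increasing cofinal sequence
$\langle g_\xi:\xi<\tau\rangle$ with $g_0=h$.

Let $j\in\{1,2\}$, and let $h':Y\rightarrow\tau$ be unbounded in $j$
variables, where $|Y|=\tau$ or $|Y|=\tau^+$ respectively. We show that
\[
H(x,y)=g_{h'(y)}(x)
\]
is unbounded on $X\times Y$. Let finitely many face functions
$f:X\times Y\rightarrow\kappa$ be given. For each $f$ which ignores a
coordinate of $Y$, the map
\[
\hat f(y)=\min\{\xi<\tau:f(\cdot,y)<_Ug_\xi\}
\]
is a face function on $Y$. Choose $y$ such that $h'(y)>\hat f(y)$ for all
these $f$. They then satisfy $f(\cdot,y)<_Ug_{h'(y)}$. Each remaining $f$
ignores a coordinate of $X$, so $f(\cdot,y)<_Uh\leq_Ug_{h'(y)}$. Hence
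for $U$-almost all $x$, the value $H(x,y)$ exceeds every $f(x,y)$.
\qedref{unb}

\ProofOf{Theorem \ref{main}}
Fix $\langle\lambda_i:i<\kappa\rangle$ and
$\langle g_\alpha:\alpha<\mu^+\rangle$ as in (Sc), and put
$\lambda_{<i}=\sup_{j<i}\lambda_j$. Note that $\lambda_{<i}<\lambda_i$.
By Lemma \ref{unb} there are unbounded functions $h:X\rightarrow\kappa$ in
$m$ variables and $h':Y\rightarrow\mu^+$ in $n$ variables, with
$|X|\leq\theta$ and $|Y|\leq\lambda$. We may take the $m+n$ factors to be
pairwise disjoint subsets of $\lambda$. Write $u(x,y)$ for the set of all
coordinates of $x$ and $y$, and define
\[
c(u(x,y))=g_{h'(y)}(h(x)).
\]
All other sets get the color $0$.

Given $d$, put $F(t)=\{c(u):d''[u]^{m+n-1}=t\}$ for finite
$t\subseteq\mu$. If $d$ is an order-refinement then every $F(t)$ is finite.
So both assertions follow once we refute the assumption that, for some
infinite $\nu<\mu$, every $F(t)$ has size at most $\nu$.

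For $\ell<n$ and $y\in Y$ let
\[
R_\ell(y)=\{d(u(x,y)\setminus\{y_\ell\}):x\in X\}.
\]
This set has size at most $\theta$ and does not depend on $y_\ell$.
By (c) there are sets $N_\alpha\in[\mu]^{\leq\theta}$, for $\alpha<\mu^+$,
such that each $R_\ell(y)$ is contained in one of them. (If $n=1$, there is
only one set to cover.) Let $\alpha_\ell(y)$ be the least $\alpha$ with
$R_\ell(y)\subseteq N_\alpha$. This is a face function on $Y$.

For finite $a\subseteq\mu^+$ let $N_a=\bigcup_{\alpha\in a}N_\alpha$.
When $\lambda_i>\theta+\nu$, put
\[
g^a(i)=\sup\Bigl(\lambda_i\cap
\bigcup\{F(t):t\in[N_a\cup\lambda_{<i}]^{<\omega}\}\Bigr),
\]
and otherwise put $g^a(i)=0$. The union has size $<\lambda_i$, so
$g^a\in\prod_{i<\kappa}\lambda_i$. For each $\alpha<\mu^+$ choose
$\beta(\alpha)<\mu^+$ such that $g^a<^*g_{\beta(\alpha)}$ for every finite
$a\subseteq\alpha+1$.

Since $h'$ is unbounded, there is $y$ with $h'(y)>\beta(\alpha_\ell(y))$
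for all $\ell<n$. Let $a=\{\alpha_\ell(y):\ell<n\}$. Then
$g^a<^*g_{h'(y)}$, so we can fix $i_*<\kappa$ such that
\begin{enumerate}
\item[$(*)$] $i\geq i_*$ implies $\lambda_i>\theta+\nu$ and
$g^a(i)<g_{h'(y)}(i)$.
\end{enumerate}
For $\ell<m$ define a face function on $X$ by
\[
f_\ell(x)=\min\{j\geq i_*:d(u(x,y)\setminus\{x_\ell\})<\lambda_j\}.
\]
Choose $x$ such that $i=h(x)$ exceeds every $f_\ell(x)$, and let
$u=u(x,y)$. Omitting a coordinate of $x$ from $u$ gives a $d$-color below
$\lambda_{<i}$, and omitting a coordinate of $y$ gives a $d$-color in
$N_a$. Since $c(u)<\lambda_i$, it follows that $c(u)\leq g^a(i)$. But
$c(u)=g_{h'(y)}(i)$, contradicting $(*)$.
\qedref{main}

\section{The forcing}

If $q$ is an ordinal-valued function on $[A]^{\leq r}$ or on $[A]^2$, and
$u\subseteq A$ is finite, let $q^*(u)$ be the largest value of $q$ on a
subset of $u$.

\begin{definition}
\label{def:princ}
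Let $\kappa$ and $\rho$ be infinite regular cardinals.
\begin{enumerate}
\item[(a)] $\Bd_\kappa(\lambda,r)$ says that for every
$h:[\lambda]^{<\omega}\rightarrow\kappa$ there is
$q:[\lambda]^{\leq r}\rightarrow\kappa$ with $h(u)<q^*(u)$ for all $u$.
We write $\Bd_\kappa({<}\lambda,r)$ if this holds for all cardinals below
$\lambda$.
\item[(b)] A \emph{$\rho$-task} on $A$ is a sequence
$\langle D_\zeta:\zeta<\rho\rangle$ of subsets of $[A]^{<\omega}$ such
that, for each $B\in[A]^{<\rho}$, we have $[B]^{<\omega}\subseteq D_\zeta$
for unboundedly many $\zeta$.
\item[(c)] A \emph{solution} on $B\subseteq A$ is a function
$z:[B]^2\rightarrow\rho$ such that $u\in D_{z^*(u)}$ for every finite
$u\subseteq B$ with $|u|\geq2$.
\item[(d)] $\Sel(\lambda,\rho)$ says that every $\rho$-task on $\lambda$ has
a solution on $\lambda$.
\end{enumerate}
\end{definition}

Both principles pass from $\lambda$ to any set of size at most $\lambda$.
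For (d), extend a task on $A\subseteq\lambda$ by replacing $D_\zeta$ with
$\{u:u\cap A\in D_\zeta\}$.

The next lemma uses an iteration of the kind familiar from generalizations
of Martin's axiom, as in \cite{Sh:80}. We check the chain condition
directly.

\begin{lemma}
\label{force}
Assume $\rho=\rho^{<\rho}<\chi=\cf(\chi)=\chi^\rho$. \Then\ there is a
$\rho$-closed, $\rho^+$-cc forcing with a dense subset of size $\chi$,
which forces $2^\rho=\chi$ and forces $\Sel(\lambda,\rho)$ for every
$\lambda$ satisfying $\chi^\lambda=\chi$ in the ground model.
\end{lemma}

\Proof
For a $\rho$-task $\bar D$ on $\lambda$, let $\mathbb Q(\bar D)$ consist of
the pairs $(B,z)$ where $B\in[\lambda]^{<\rho}$ and $z$ is a solution on
$B$, ordered by extension. The union of a chain of fewer than $\rho$
conditions is a condition. Further:
\begin{enumerate}
\item[$(*)$] If $(B_0,z_0)$ and $(B_1,z_1)$ agree on $[B_0\cap B_1]^2$, and
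$B_0\cup B_1\subseteq B\in[\lambda]^{<\rho}$, then they have a common
extension $(B,z)$.
\end{enumerate}
Indeed, choose $\zeta$ above all values of $z_0$ and $z_1$ with
$[B]^{<\omega}\subseteq D_\zeta$, and give the value $\zeta$ to every pair
contained in neither $B_0$ nor $B_1$. A finite $u\subseteq B$ with
$|u|\geq2$ either lies in one $B_j$, or contains such a pair. In the latter
case $z^*(u)=\zeta$. This proves $(*)$. In particular,
$\mathbb Q(\bar D)$ adds a solution on $\lambda$.

Let $\langle\mathbb P_\gamma,\dot{\mathbb Q}_\gamma:\gamma<\chi\rangle$ be
an iteration with supports of size $<\rho$, in which each
$\dot{\mathbb Q}_\gamma$ names $\mathbb Q(\bar D)$ for a $\rho$-task on
some cardinal below $\chi$. It is $\rho$-closed, so the conditions of each
iterand belong to the ground model. Call $p$ \emph{plain} if $p(\gamma)$ is
the canonical name of a pair $(B,z)$ for every $\gamma$ in its support.

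Plain conditions are dense. For $\rho=\omega$ this follows by induction on
the length of the iteration. For $\rho>\omega$, use closure to build a
decreasing sequence $\langle p_k:k<\omega\rangle$ below a given condition,
such that $p_{k+1}\rest\gamma$ decides $p_k(\gamma)$ for every $\gamma$ in
the support of $p_k$. At each $\gamma$ take the union of the decided
values. By induction on $\gamma$, the result is a plain condition below
all the $p_k$.

A plain condition gives a partial function
$(\gamma,s)\mapsto z^{p(\gamma)}(s)$ into $\rho$, of size $<\rho$. By the
$\Delta$-system lemma and $\rho^{<\rho}=\rho$, among any $\rho^+$ plain
conditions there are two whose functions are compatible. Build a common
extension of these two by recursion on $\gamma$, using at each coordinate
in both supports a name for the condition given by $(*)$. Thus every
$\mathbb P_\gamma$, $\gamma\leq\chi$, is $\rho^+$-cc. There are at most
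$\chi^{<\rho}=\chi$ plain conditions.

If $\lambda\geq\rho$ and $\chi^\lambda=\chi$, then $\lambda<\chi$ and there
are $\chi$ nice names for $\rho$-tasks on $\lambda$. Each such task in the
final model appears at an intermediate stage, and is a task there because
$[\lambda]^{<\rho}$ does not change. The usual bookkeeping therefore
solves all of them. We also use, at $\chi$ many stages, the task on $\rho$
with every $D_\zeta=[\rho]^{<\omega}$. Each of these stages adds a new
function from $[\rho]^2$ to $\rho$. So $2^\rho\geq\chi$, and counting names
gives equality.
\qedref{force}

With $\Sel(\lambda,\rho)$, a single pair inside $u$ can reduce the
computation of $f(u)$ to a computation on a small set.

\begin{lemma}
\label{table}
Assume $\rho=\rho^{<\rho}$, $\lambda\leq2^\rho$ and $\Sel(\lambda,\rho)$.
Let $f:[\lambda]^{<\omega}\rightarrow\rho$.

\Then\ there are $z:[\lambda]^2\rightarrow\rho$ and, for $\zeta<\rho$,
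ordinals $\varepsilon_\zeta<\rho$ and functions
$b_\zeta:\lambda\rightarrow\varepsilon_\zeta$,
$\phi_\zeta:[\varepsilon_\zeta]^{<\omega}\rightarrow\rho$, such that
\[
|u|\geq2\ \hbox{ and }\ \zeta=z^*(u)\quad\Rightarrow\quad
f(u)=\phi_\zeta(b_\zeta''u).
\]
\end{lemma}

\Proof
Take the functions $G_\eta:\lambda\rightarrow\rho$ from (EK). Consider the
triples $(\varepsilon,b,\phi)$ where $0<\varepsilon<\rho$,
$\phi:[\varepsilon]^{<\omega}\rightarrow\rho$, and $b$ is obtained from
some $G_\eta$ by changing the values $\geq\varepsilon$ to $0$. There are
$\rho$ such triples. List them as
$\langle(\varepsilon_\zeta,b_\zeta,\phi_\zeta):\zeta<\rho\rangle$, each one
unboundedly often, and let $D_\zeta=\{u:f(u)=\phi_\zeta(b_\zeta''u)\}$.

Given $B\in[\lambda]^{<\rho}$, we can choose $\varepsilon$ and $b$ so that
$b$ is one-to-one on $B$, and then choose $\phi$ with $\phi(b''u)=f(u)$ for
all finite $u\subseteq B$. So $\bar D$ is a task. Let $z$ solve it.
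\qedref{table}

The following rules mirror the recursion in Lemma \ref{unb}.

\begin{lemma}
\label{bound}
Let $\kappa$ be infinite and regular.
\begin{enumerate}
\item[(a)] $\Bd_\kappa({<}\kappa,0)$ holds.
\item[(b)] $\Bd_\kappa({<}\lambda,r)$ implies $\Bd_\kappa(\lambda,r+1)$.
\item[(c)] If $\kappa\leq\rho=\rho^{<\rho}$, $\lambda\leq2^\rho$, and both
$\Sel(\lambda,\rho)$ and $\Bd_\kappa({<}\rho,r)$ hold, then
$\Bd_\kappa(\lambda,r+2)$ holds.
\end{enumerate}
\end{lemma}

\Proof
Clause (a) is the regularity of $\kappa$. For (b), given $h$ and
$\beta<\lambda$, let $q_\beta:[\beta]^{\leq r}\rightarrow\kappa$ bound
$v\mapsto h(v\cup\{\beta\})$ as in Definition \ref{def:princ}(a). Put
$q(s\cup\{\beta\})=q_\beta(s)$ and $q(\emptyset)=h(\emptyset)+1$.

For (c), apply Lemma \ref{table} to $f=h$. We may change all values
$\geq\kappa$ of each $\phi_\zeta$ to $0$. Choose
$q_\zeta:[\varepsilon_\zeta]^{\leq r}\rightarrow\kappa$ with
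$\phi_\zeta<q_\zeta^*$. For $|w|\leq r+2$, let $q(w)$ be the maximum of
$h(w)+1$ and the ordinals
\[
q_{z(s)}(b_{z(s)}''t)\qquad(s\in[w]^2,\ t\in[w]^{\leq r}).
\]
If $|u|\leq1$ then $h(u)<q(u)$. Otherwise choose $s\in[u]^2$ with
$z(s)=z^*(u)=\zeta$. Since $h(u)=\phi_\zeta(b_\zeta''u)$, some
$t\in[u]^{\leq r}$ satisfies $h(u)<q_\zeta(b_\zeta''t)\leq q(s\cup t)$.
\qedref{bound}

\section{The assumption is sharp}

We can prescribe the values $\theta_k(\kappa)$ with some freedom.

\begin{theorem}
\label{sharp}
Assume:
\begin{enumerate}
\item[(a)] GCH holds, $\mu$ is singular, $\kappa=\cf(\mu)$ and
$m\in[3,\omega)$.
\item[(b)] $\tau_1<\cdots<\tau_m$ are regular, $\tau_1=\kappa$,
$\tau_2=\kappa^+$, $\tau_{m-1}<\mu$ and $\tau_m=\mu^+$.
\item[(c)] No two consecutive indices are jumps, where $k$ is called a
\emph{jump} if $\tau_k>\tau_{k-1}^+$.
\end{enumerate}
\Then\ in some cofinality preserving extension:
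\begin{enumerate}
\item[$(\alpha)$] $\theta_k(\kappa)=\tau_k$ for $1\leq k\leq m$, and
$2^\sigma=\sigma^+$ for all $\sigma\geq\mu$.
\item[$(\beta)$] For each $n\geq1$, every
$c:[\mu^{+n}]^{<\omega}\rightarrow\mu$ is determined by some
$d:[\mu^{+n}]^{m+n-1}\rightarrow\mu$. In particular, $\NR_m$ fails.
\item[$(\gamma)$] For each $n\geq1$, some
$c:[\mu^{+n}]^{m+n-1}\rightarrow\mu$ has no order-refinement
$d:[\mu^{+n}]^{m+n-2}\rightarrow\mu$.
\end{enumerate}
\end{theorem}

The simplest choice is $\tau_k=\kappa^{+(k-1)}$ for $k<m$, so the theorem
applies to every singular $\mu$ and every $m\geq3$. Its combinatorial
content is the following.

\begin{mclaim}
\label{refine}
Assume:
\begin{enumerate}
\item[(a)] $\kappa=\cf(\mu)<\mu$ and $\rho=\rho^{<\rho}<\mu\leq2^\rho$.
\item[(b)] The universe is a cofinality preserving, $\rho^+$-cc extension of
a model $V_0$ in which $\mu$ is a strong limit.
\item[(c)] $r\geq2$, and both $\Sel(\mu,\rho)$ and $\Bd_\kappa(\mu,r)$ hold.
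\end{enumerate}
\Then\ for each $n\geq1$, every $c:[\mu^{+n}]^{<\omega}\rightarrow\mu$ is
determined by some $d:[\mu^{+n}]^{n+r}\rightarrow\mu$.
\end{mclaim}

First we need a ZFC lemma. It rests on the nested well-orderings used in
Kuratowski's characterization of the alephs \cite{Ku}.

\begin{lemma}
\label{head}
Let $\mu$ be infinite, $n\geq1$, $r\geq2$ and $\lambda=\mu^{+n}$. There are
a well-ordering $\prec$ of $[\lambda]^n$, sets
$A_T\in[\lambda\setminus T]^{\leq\mu}$ for $T\in[\lambda]^n$, and
$e:[\lambda]^{n+r}\rightarrow\mu$ with the following properties. Here
$\hd(u)$, the \emph{head} of $u$, is its $\prec$-largest $n$-element
subset.
\begin{enumerate}
\item[(a)] For finite $u\supseteq T$, we have $\hd(u)=T$ iff
$u\setminus T\subseteq A_T$.
\item[(b)] If $u,u'$ are finite sets of size at least $n+r$, with the same
head, and $e''[u]^{n+r}=e''[u']^{n+r}$, then $u=u'$.
\end{enumerate}
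\end{lemma}

\Proof
Start with $A_{\langle\rangle}=\lambda$. Whenever $A_\eta$ is defined, fix
a well-ordering $<_\eta$ of it of type $|A_\eta|$, and for
$\beta\in A_\eta$ let
$A_{\eta^\frown\langle\beta\rangle}=\{\alpha\in A_\eta:\alpha<_\eta\beta\}$.
Call $\eta$ admissible if $A_\eta$ is defined. Every finite
$u\subseteq\lambda$ has a unique admissible enumeration: after listing
$\eta$, list the $<_\eta$-largest remaining element. We use this
enumeration to write $A_u$ and $<_u$. Cardinalities drop at every step, so
$|A_t|\leq\mu$ if $|t|=n$, and $|A_t|<\mu$ if $|t|=n+1$.

Order the $\ell$-element sets lexicographically by their admissible
enumerations, using $<_\eta$ after a common initial segment $\eta$. This is
a well-ordering $\prec$. The first $\ell$ terms of $u$ form its
$\prec$-largest $\ell$-element subset, and a set $t\subseteq u$ consists of
the first $|t|$ terms of $u$ iff $u\setminus t\subseteq A_t$. This gives (a).

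Define $e_0:[\lambda]^{n+1}\rightarrow\mu$ by $\prec$-recursion, so that
\begin{enumerate}
\item[$(*)$] $e_0(t)\neq e_0(t')$ for every $t'\in[t\cup A_t]^{n+1}$ other
than $t$.
\end{enumerate}
This is possible because there are fewer than $\mu$ such $t'$, and all of
them precede $t$. In particular, $\gamma\mapsto e_0(T\cup\{\gamma\})$ is
one-to-one on $A_T$ for each $T\in[\lambda]^n$. If
$\beta_0,\ldots,\beta_{n+r-1}$ is the admissible enumeration of $w$, let
\[
e(w)=\langle e_0(\hd(w)\cup\{\beta_\ell\}):n\leq\ell<n+r\rangle.
\]

For (b), let $T$ be the common head, let $\alpha$ be the $<_T$-largest
element of $(u\cup u')\setminus T$, and put $t=T\cup\{\alpha\}$. Then
$u\cup u'\subseteq t\cup A_t$. Say $\alpha\in u$. Given $\gamma\in u$,
choose $w\in[u]^{n+r}$ containing $t\cup\{\gamma\}$, using $r\geq2$. Some
$w'\in[u']^{n+r}$ has $e(w')=e(w)$. The first entry of this sequence is
$e_0(t)$, so by $(*)$ the first $n+1$ terms of $w'$ form the set $t$.
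Hence $\hd(w')=T$, and comparing the other entries gives $w'=w$. Thus
$u\subseteq u'$. In particular $\alpha\in u'$, and symmetrically
$u'\subseteq u$.
\qedref{head}

\ProofOf{Main Claim \ref{refine}}
Put $\lambda=\mu^{+n}$ and $p=n+r$, and take $\prec$, $A_T$ and $e$ from
Lemma \ref{head}. Fix a one-to-one coding of finite sets of $e$-colors by
ordinals below $\mu$, and let $x(u)$ be the code of $e''[u]^p$. Fix
$G_\zeta:\mu\rightarrow\rho$, for $\zeta<\rho$, as in (EK).

In $V_0$ choose an increasing sequence of infinite cardinals
$\langle\lambda_i:i<\kappa\rangle$ with limit $\mu$. Let $\mathcal G$ be
the set of all functions in $V_0$ from $\lambda_i\times\rho$ into
$\lambda_i$, for $i<\kappa$. By (b), $|\mathcal G|\leq\mu$.

Given $c$, we define
\[
q:[\lambda]^p\rightarrow\kappa,\qquad z:[\lambda]^p\rightarrow\rho,\qquad
g:[\lambda]^p\rightarrow\mathcal G
\]
by $\prec$-recursion on the head. Consider $T\in[\lambda]^n$. The finite
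sets of size at least $p$ with head $T$ are the sets $u=T\cup v$ with
$v\in[A_T]^{<\omega}$ and $|v|\geq r$. Call $w\in[u]^p$ \emph{old} if
$T\nsubseteq w$. An old set has head $\prec T$, so $q(w)$ and $z(w)$ are
already defined.

By Lemma \ref{head}(b) there is $f:\mu\rightarrow\mu$ with $f(x(u))=c(u)$
for all these $u$. By the chain condition, there are
$C:\mu\times\rho\rightarrow\mu$ in $V_0$ and $\xi:\mu\rightarrow\rho$ such
that $f(y)=C(y,\xi(y))$ for all $y<\mu$. Let $C_i\in\mathcal G$ be
$C\rest(\lambda_i\times\rho)$ with the values $\geq\lambda_i$ changed to
$0$.

For $u=T\cup v$ as above, choose $h(v)<\kappa$ such that
\begin{enumerate}
\item[$(*)_1$] $x(u),c(u)<\lambda_{h(v)}$, and $q(w)\leq h(v)$ for every old
$w\in[u]^p$.
\end{enumerate}
Put $v$ into $D_\zeta$ iff
\begin{enumerate}
\item[$(*)_2$] $G_\zeta(x(u))=\xi(x(u))$, and $z(w)<\zeta$ for every old
$w\in[u]^p$.
\end{enumerate}
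If $|v|<r$, put $h(v)=0$ and put $v$ into every $D_\zeta$. A set of size
$<\rho$ has fewer than $\rho$ finite subsets, so (EK) and the regularity of
$\rho$ show that $\bar D$ is a $\rho$-task on $A_T$. By (c), choose a
solution $z_T$ on $A_T$, and choose $q_T:[A_T]^{\leq r}\rightarrow\kappa$
with $h<q_T^*$. For $s\in[A_T]^r$ define
\[
q(T\cup s)=q_T^*(s),\qquad z(T\cup s)=z_T^*(s),\qquad
g(T\cup s)=C_{q_T^*(s)}.
\]
This completes the recursion.

Let $d(w)=(e(w),q(w),z(w),g(w))$. There are at most $\mu$ possible values.
We show how to compute $c(u)$ from the set $d''[u]^p$. This set gives us
$x(u)$, and also
\[
i=\max q''[u]^p,\qquad \zeta=\max z''[u]^p.
\]
Write $u=T\cup v$ with $T=\hd(u)$, and use the objects chosen at stage $T$.
By $(*)_1$ we have $i=q_T^*(v)>h(v)$, and no old set attains this maximum.
So every color $d(w)$ with second entry $i$ has last entry $C_i$. Since
$v\in D_{z_T^*(v)}$, clause $(*)_2$ shows that $\zeta=z_T^*(v)$ and
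$G_\zeta(x(u))=\xi(x(u))$. Finally $x(u),c(u)<\lambda_i$, and therefore
\[
c(u)=C_i\bigl(x(u),G_\zeta(x(u))\bigr).
\]
The right side has been read off $d''[u]^p$ and the fixed sequence
$\langle G_\zeta:\zeta<\rho\rangle$, without knowledge of $T$. Hence $d$
determines $c$.
\qedref{refine}

\ProofOf{Theorem \ref{sharp}}
Every jump is at least $3$, and $m$ is a jump. Go through the jumps $k$ in
increasing order, and at each one force as in Lemma \ref{force} with
$\rho=\tau_{k-2}$ and $\chi=\tau_k$. By induction, cofinalities are
preserved and after each step:
\begin{enumerate}
\item[$(*)$] $2^\sigma=\tau_k$ if $\tau_{k-2}\leq\sigma<\tau_k$ for a jump
$k$ already treated, and $2^\sigma=\sigma^+$ for all other infinite
$\sigma$.
\end{enumerate}
Indeed, when we reach $k$, all earlier jumps are at most $k-2$. So $(*)$
gives $\rho^{<\rho}=\rho$ and $\chi^{<\chi}=\chi$, and the lemma applies.
Closure and counting of names then give $(*)$ for the next model.

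The step at $k$ forces $\Sel(\lambda,\tau_{k-2})$ for all $\lambda<\tau_k$.
Later steps are $\tau_k$-closed and add no such tasks, so this remains true
in the final model. We work there from now on.

For $(\alpha)$, use induction. If $k+2$ is a jump, then
$2^{\tau_k}=2^{\tau_{k+1}}=\tau_{k+2}$. If it is not, then
$\tau_{k+2}=\tau_{k+1}^+$, and $(*)$ gives $2^{\tau_k}=\tau_{k+1}$ whether
or not $k+1$ is a jump. In both cases
$\tau_{k+2}=\min\{2^{\tau_{k+1}},(2^{\tau_k})^+\}$.

Next, $\Bd_\kappa({<}\tau_k,k-1)$ holds for $1\leq k\leq m$. This follows
by induction from Lemma \ref{bound}, using (a) for $k=1$, (c) at jumps, and
(b) elsewhere. For $k=m$ we get $\Bd_\kappa(\mu,m-1)$. In the model just
before the last step, $\mu$ is a strong limit by $(*)$. So Main Claim
\ref{refine} applies with $\rho=\tau_{m-2}$ and $r=m-1$, and gives
$(\beta)$.

Finally, $\theta_{m-1}(\kappa)<\mu$, $2^\mu=\mu^+$ and
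$\theta_n(\mu^+)=\mu^{+n}$. Theorem \ref{main}, with $m-1$ in place of
$m$, gives $(\gamma)$.
\qedref{sharp}

We record two consequences of the proof. First, the number
$t=\lfloor(m-1)/2\rfloor$ of exponentiations in $\theta_m$ cannot be
reduced, even if successors are inserted between them. Fix $N<\omega$. Let
the jumps be the $t$ indices $m,m-2,\ldots$ which are at least $3$, with
$\tau_k=\tau_{k-1}^{+(N+2)}$ at the jumps below $m$. Start from
$\tau_{m-2t}\in\{\kappa,\kappa^+\}$ and apply $\sigma\mapsto2^{\sigma^{+N}}$
exactly $t-1$ times. By $(*)$ the result is $\tau_{m-2}<\mu$, and yet
$\NR_m$ fails.

Second, for $\rho=\omega$ the forcing $\mathbb Q(\bar D)$ is ccc, so
${\rm MA}_\mu$ implies $\Sel(\mu,\omega)$. By Lemma \ref{bound} it implies
$\Bd_\omega(\mu,2)$ as well. Thus, in any ccc extension of a model of GCH
in which ${\rm MA}_{\aleph_\omega}$ holds, every
$c:[\aleph_{\omega+1}]^{<\omega}\rightarrow\aleph_\omega$ is determined by
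a coloring of triples.

The cardinal arithmetic of these models does not decide $\NR_m$. Cohen
forcing is used in a similar way in \cite{LMSW}, to rule out universal
functions.

\begin{claim}
\label{cohen}
In the proof of Theorem \ref{sharp}, replace the last step by adding
$\mu^+$ Cohen subsets of $\rho=\tau_{m-2}$. \Then\ the cofinalities and the
continuum function are the same as there, but $\NR_k$ holds for every
$k\geq1$, even with a coloring into $2$.
\end{claim}

\Proof
The first assertion is standard. Fix $k$, and take consecutive intervals
$X_0<\cdots<X_k$ in $\mu^+$, with $|X_\ell|=\rho^{+(\ell+1)}$ for $\ell<k$
and $|X_k|=\mu^+$. View the forcing as the set of partial functions of size
$<\rho$ from $X=\prod_{\ell\leq k}X_\ell$ into $2$. The generic function
$c$ is a coloring of $(k+1)$-element sets, which we extend by $0$.

Write $x^\ell=\{x_j:j\neq\ell\}$. If $c$ has an order-refinement, then
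there are names $\dot d$ and $\dot F$, the latter for a function on
${}^{k+1}\mu$, and a condition $p$ forcing
\[
\dot c(x)=\dot F(\dot d(x^0),\ldots,\dot d(x^k))\qquad(x\in X).
\]
Fix a maximal antichain deciding each value of $\dot d$ and of $\dot F$.
Let $K(v)$ be the set of ordinals occurring as coordinates of points in the
domains of the conditions chosen for $\dot d(v)$. Define $K$ in the same
way from $p$ and all the conditions chosen for $\dot F$. Then
$|K(v)|\leq\rho$ and $|K|\leq\mu$.

Choose $x_k,\ldots,x_0$ in this order, with $x_k\notin K$, so that
$x_\ell\in X_\ell$ avoids
$K(\{x'_0,\ldots,x'_{\ell-1},x_{\ell+1},\ldots,x_k\})$ for all choices of
$x'_j\in X_j$, $j<\ell$. At each step fewer than $|X_\ell|$ ordinals are
forbidden. Now $x_\ell\notin K(x^\ell)$ for every $\ell$. Take a generic
filter containing $p$ and flip its value at $x$. The new filter is generic
and contains $p$. The right side of the displayed equation is unchanged and
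the left side has changed, a contradiction.
\qedref{cohen}

\section{Large gaps}

In Theorem \ref{sharp}, each further successor of $\mu$ costs one
dimension. This need not happen in general. Getting a universality property
at a singular cardinal by Prikry forcing over a supercompact is an idea of
D\v zamonja and Shelah \cite{DS}, and we use a simple form of it. The
assumption below is consistent relative to a supercompact cardinal, by
\cite{La}.

\begin{theorem}
\label{gap}
Assume:
\begin{enumerate}
\item[(a)] $\mu$ is supercompact, and remains so after any $\mu$-directed
closed forcing.
\item[(b)] GCH holds below $\aleph_\omega$.
\item[(c)] $\lambda>\mu$ and $m\in[3,\omega)$.
\end{enumerate}
\Then\ there is a cardinal preserving extension in which
$\cf(\mu)=\omega$, $\theta_{m-1}(\omega)<\mu$, and every
$c:[\lambda]^{<\omega}\rightarrow\mu$ is determined by some
$d:[\lambda]^m\rightarrow\mu$.
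\end{theorem}

\Proof
After adding $2^\lambda$ Cohen subsets of $\mu$, we may assume that
$2^\mu=2^\lambda$.

\Step{Stage 1} an ultrafilter.

Let $\mathcal C$ be the set of all
$c:[\lambda]^{<\omega}\rightarrow\mu$. Apply (EK) at $\mu$ to the disjoint
union $I=\lambda\cup\mathcal C$, getting $G_\nu:I\rightarrow\mu$ for
$\nu<\mu$. Let $\langle\psi_\xi:\xi<\mu\rangle$ list the functions from
$[\mu]^{<\omega}$ to $\mu$ which vanish outside a set of size $<\mu$. Put
\[
Z_{c,u}=\{\nu<\mu:c(u)=\psi_{G_\nu(c)}(G_\nu''u)\}
\qquad(c\in\mathcal C,\ u\in[\lambda]^{<\omega}).
\]
Any fewer than $\mu$ of these sets have unbounded intersection. To see
this, let $B$ be the union of the sets $u$ involved, and let
$b:B\rightarrow\mu$ be one-to-one. For each $c$ involved choose $\xi_c$
with $\psi_{\xi_c}(b''u)=c(u)$ for all finite $u\subseteq B$. Unboundedly
many $G_\nu$ extend both $b$ and $c\mapsto\xi_c$. Since $\mu$ is strongly
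compact, there is a $\mu$-complete nonprincipal ultrafilter $U$ on $\mu$
containing every $Z_{c,u}$.

\Step{Stage 2} making $\mu$ singular.

Force with the tree Prikry forcing for $U$, and call the extension $V_1$.
We use the following facts \cite[\S1.2]{Gi}. The forcing preserves
cardinals and adds no bounded subsets of $\mu$. It adds a cofinal sequence
$\langle\nu_\ell:\ell<\omega\rangle$ in $\mu$ which is almost contained in
each member of $U$. Conditions with the same trunk are compatible, and the
trunks of conditions in the generic filter are initial segments of this
sequence.

Let $a_\ell=G_{\nu_\ell}\rest\lambda$. Call a coloring \emph{flat} if it
has the form $u\mapsto\psi_\xi(a_\ell''u)$ for some $\xi$ and $\ell$. Then
in $V_1$:
\begin{enumerate}
\item[$(*)$] For every $c:[\lambda]^{<\omega}\rightarrow\mu$ there are
countably many flat colorings such that, at each $u$, one of them agrees
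with $c$.
\end{enumerate}
Indeed, fix a name for $c$. For a trunk $s$, let $c_s(u)$ be the value
forced on $c(u)$ by a condition with trunk $s$, or $0$ if there is none.
This defines $c_s\in\mathcal C$. Given $u$, some initial segment $s$ of the
generic sequence satisfies $c(u)=c_s(u)$, and $\nu_\ell\in Z_{c_s,u}$ for
large $\ell$. So $c(u)=\psi_{G_{\nu_\ell}(c_s)}(a_\ell''u)$. Only countably
many pairs $(s,\ell)$ arise.

\Step{Stage 3} the refinement.

Force over $V_1$ as in Lemma \ref{force}, with $\rho=\aleph_{m-3}$ and
$\chi=(2^\lambda)^+$. In the extension $\lambda\leq2^\rho$ and
$\Sel(\lambda,\rho)$ holds, so Lemma \ref{bound} gives
$\Bd_\omega(\lambda,m-1)$. GCH still holds below $\rho$, so
$\theta_{m-1}(\omega)=\aleph_{m-2}<\mu$.

Let $c$ be given. By the chain condition and $(*)$, there are a sequence
$\langle(\xi_j,\ell_j):j<\rho\rangle$ and
$f:[\lambda]^{<\omega}\rightarrow\rho$ such that
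\[
c(u)=\psi_{\xi_j}(a_{\ell_j}''u)\quad\hbox{for }j=f(u).
\]
Apply Lemma \ref{table} to $f$, getting $z$, $b_\zeta$ and $\phi_\zeta$.
Choose $q:[\lambda]^{\leq m-1}\rightarrow\omega$ with
$\ell_{f(u)}<q^*(u)$ for all $u$. For $w\in[\lambda]^m$ let $d(w)$ be the
finite set consisting of the triples
\[
\begin{array}{ll}
(0,z(s),b_{z(s)}(\alpha))&\hbox{for }s\in[w]^2,\ \alpha\in w,\\[2pt]
(1,\ell,a_\ell(\alpha))&\hbox{for }\ell<q^*(w),\ \alpha\in w.
\end{array}
\]
There are at most $\mu$ possible values.

Let $|u|\geq m$ and $E=\bigcup d''[u]^m$. Since $m\geq3$, each pair in $u$
lies in an $m$-element subset of $u$ together with any given point of $u$.
So the triples in $E$ which begin with $0$ reveal $\zeta=z^*(u)$ and the
set $b_\zeta''u$. This gives $j=f(u)=\phi_\zeta(b_\zeta''u)$. Some
$s\in[u]^{\leq m-1}$ has $q(s)>\ell_j$, and $s$ also lies in an $m$-element
subset of $u$ together with any given point. Hence
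$\{y:(1,\ell_j,y)\in E\}=a_{\ell_j}''u$, and we obtain $c(u)$ from $E$.
\qedref{gap}

In this model $\NR_{m-1}$ holds by Theorem \ref{main}, so $m$ is the least
dimension that works for $(\lambda,\mu)$. Taking $\lambda=\mu^{++}$ shows
that assumption (c) of Theorem \ref{main} cannot be dropped when $n=2$.
Some large cardinal is needed for this. If there is no inner model with a
measurable cardinal, the covering lemma \cite{DJ} gives
$\cf([\mu]^{\leq\theta},\subseteq)\leq\mu^+$ for all uncountable
$\theta<\mu$.

One question about $(\mu^+,\mu)$ remains. Theorem \ref{sharp} realizes the
sequences $\langle\theta_k\rangle$ of regular cardinals with no two
consecutive jumps, but it does not realize every continuum function. For
instance, we do not know whether
$\aleph_1<2^{\aleph_0}<\aleph_\omega<2^{\aleph_1}$ implies $\NR_4$ for
$\mu=\aleph_\omega$.

\begin{thebibliography}{99}

\bibitem{DJ} A. J. Dodd and R. B. Jensen, \emph{The covering lemma for $K$},
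Ann. Math. Logic 22 (1982), 1--30.

\bibitem{DS} M. D\v zamonja and S. Shelah, \emph{Universal graphs at the
successor of a singular cardinal}, J. Symbolic Logic 68 (2003), 366--388.

\bibitem{EK} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set
theory and their topological consequences}, Fund. Math. 57 (1965),
275--285.

\bibitem{GS} S. Garti and S. Shelah, \emph{Two cardinal models for singular
$\mu$}, Math. Log. Quart. 53 (2007), 636--641; arXiv:math/0612247.

\bibitem{Gi} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set
Theory, Springer, 2010, 1351--1447.

\bibitem{Ku} K. Kuratowski, \emph{Sur une caract\'erisation des alephs},
Fund. Math. 38 (1951), 14--17.

\bibitem{LMSW} P. B. Larson, A. W. Miller, J. Stepr\=ans and W. A. R. Weiss,
\emph{Universal functions}, Fund. Math. 227 (2014); arXiv:1204.5197.

\bibitem{La} R. Laver, \emph{Making the supercompactness of $\kappa$
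indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29
(1978), 385--388.

\bibitem{Sh:8} S. Shelah, \emph{Two cardinal compactness}, Israel J. Math. 9
(1971), 193--198.

\bibitem{Sh:80} S. Shelah, \emph{A weak generalization of MA to higher
cardinals}, Israel J. Math. 30 (1978), 297--306.

\bibitem{Sh:g} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.

\bibitem{Sh:604} S. Shelah, \emph{The pair $(\aleph_n,\aleph_0)$ may fail
$\aleph_0$-compactness}, in: Logic Colloquium '01, Lecture Notes in Logic
20, 2005.

\bibitem{Sh:824} S. Shelah, \emph{Two cardinals models with gap one
revisited}, Math. Log. Quart. 51 (2005), 437--447; arXiv:math/0404149.

\end{thebibliography}

\end{document}
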